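\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{questions}[lemma]{Questions}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Mt}{\widetilde{M}_0}

\title[Effective equidistribution in compact group extensions]{Effective equidistribution in compact group extensions of translation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an arbitrary translation surface and an arbitrary finite-dimensional unitary representation of the fundamental group of its regular part. We prove that, in almost every direction, the twisted ergodic averages of Lipschitz sections converge with speed $O((\log T)^{-1/2})$, uniformly in the starting point. No genericity or Diophantine condition is imposed on the surface or on the representation. For every extension by a compact connected semisimple Lie group with dense holonomy, we obtain equidistribution with speed $O((\log T)^{-1/4})$ on smooth observables. The results apply to step cocycles over circle rotations and to products of unitary matrices along Sturmian words.
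\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
Take two elements of a compact group and multiply them in the order prescribed by a Sturmian word. Do the partial products equidistribute, and how fast? Problems of this kind go back to Veech's work on {\it sequence generators} \cite{V71,V75}. Their general form is geometric. A homomorphism $\rho$ from the fundamental group of a punctured translation surface to a compact group $G$ defines a $G$-extension of the straight-line flow in each direction, and one asks for the speed of equidistribution of this extension. Sturmian words correspond to the once-punctured torus.

For finite $G$ the extension is again a translation flow. It is uniquely ergodic in almost every direction by Kerckhoff, Masur, and Smillie~\cite{KMS}, and Athreya and Forni~\cite{AF} proved a polynomial speed on every surface. For infinite $G$, the known general results concern typical data. Forni~\cite{F22} obtained polynomial bounds for ergodic integrals twisted by a scalar exponential on almost every surface. Scheglov~\cite{S1,S2} proved weak mixing, without a rate, for almost every step cocycle in a compact connected Lie group over almost every interval exchange that is not a rotation. Pilatowsky-Cameo {\it et al.}~\cite{PDHC} identified the limit distribution along generalized Fibonacci words for almost every pair in $\mathrm{SU}(N)$, assuming that it exists, and studied the speed numerically.

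The difficulty with a prescribed $\rho$ is that renormalization moves $\rho$ in the representation variety (see \cite{FG}). It may spend long periods close to representations that have invariant vectors, and during these periods there is almost no cancellation.

We prove a rate that holds for {\it every} surface and {\it every} representation $\rho$ in $\mathrm{U}(N)$. For almost every direction $\theta$ and all Lipschitz sections $f$,
\begin{equation}\label{eq:intro}
\sup_x\Big|\frac1T\int_0^T f(\varphi^\theta_s x)\,ds-\Pi f\Big|\le \frac{C(\rho,\theta)\,\|f\|_{\Lip}}{\sqrt{\log T}}\qquad(T\ge 2),
\end{equation}
where $\Pi$ is the projection to the invariant vectors of $\rho$. We know of no earlier rate in this generality. We do not claim that the logarithmic speed is optimal.

The proof builds on Forni's method \cite{F97} of studying almost every direction through the partial isometry between the two Cauchy--Riemann operators and the boundary behavior of its resolvent. Related operators occur in the recent work \cite{OAI} on irrational billiards. The idea of integrating an estimate along a Teichm\"uller geodesic is that of Forni~\cite{F02} and Trevi\~no~\cite{T}. The new ingredient is a nonlinear differential inequality for a spectral measure, whose constant does not deteriorate when the renormalized representation degenerates.

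\subsection{Outline of the paper}
Section~\ref{sec:prel} collects the facts on translation surfaces and twisted Sobolev spaces that we need.

In Section~\ref{sec:harm} we bound the pairing of a fixed section $f$ with any section $u$ in terms of the renormalized Dirichlet energy of $u$. The constant is a positive harmonic function on the Teichm\"uller disk, so it stays bounded along almost every ray.

Section~\ref{sec:decay} contains the main result, Theorem~\ref{thm:main}. We take for $u$ an ergodic average of $f$, modified near the singularities. This shows that the spectral mass $\beta(t)$ of $f$ at frequencies below about $e^{-t}$ satisfies $\beta'\le -c\beta^2$, up to a negligible error, for a positive proportion of the times $t$. We then pass from mean square bounds to uniform ones.

In Section~\ref{sec:appl} we treat semisimple Lie groups, step cocycles over rotations, and Sturmian words. Section~\ref{sec:persp} lists some remaining questions.

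\section{Preliminaries}\label{sec:prel}

\subsection{Translation surfaces and renormalization}
Let $M$ be a compact connected translation surface of area $1$, and let $\Sigma$ be a nonempty finite subset containing all cone points. Put $M_0=M\setminus\Sigma$ and $\Gamma=\pi_1(M_0)$, and let $\Mt$ be the universal cover of $M_0$. A {\it saddle connection} is a straight segment with endpoints in $\Sigma$ and interior in $M_0$. The letter $C$ denotes positive constants that depend only on $(M,\Sigma)$. Any further dependence is indicated.

Let $\partial_1,\partial_2$ be the coordinate derivatives, and set
\[
Y=Y_\theta=\cos\theta\,\partial_1+\sin\theta\,\partial_2,\qquad X=X_\theta=-\sin\theta\,\partial_1+\cos\theta\,\partial_2 .
\]
The flow of $Y$, on $M_0$ or on $\Mt$, is denoted by $\varphi_s=\varphi_s^\theta$. An orbit is defined until it runs into $\Sigma$. For $t\ge0$, let $M_{t,\theta}$ be the translation surface on which $e^{-t}X$ and $e^tY$ are the orthonormal coordinate fields. It has the same area form as $M$, and $t\mapsto M_{t,\theta}$ is the Teichm\"uller ray that contracts the direction $\theta$.

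\begin{lemma}\label{lem:thick}
There are $\eta\in(0,1)$, depending only on $(M,\Sigma)$, and a set $\Theta$ of directions of full measure with the following property. For $\theta\in\Theta$, the set
\[
\cG_\theta=\{t\ge0\,:\,\text{all saddle connections of $M_{t,\theta}$ are longer than }20\eta\}
\]
satisfies $|\cG_\theta\cap[\tau,3\tau]|\ge\tau$ for all sufficiently large $\tau$.
\end{lemma}

\begin{proof}
By Chaika and Eskin~\cite[Theorem 1.1]{CE}, there is a probability measure $\nu$ on the stratum of $M$ such that, for almost every $\theta$, the ray $(M_{t,\theta})_{t\ge0}$ equidistributes with respect to $\nu$. Choose $\eta$ so that the open set of surfaces whose saddle connections are all longer than $20\eta$ has $\nu$-measure greater than $2/3$. Then $|\cG_\theta\cap[0,3\tau]|\ge2\tau$ for large $\tau$.

If $\Sigma$ contains regular points, apply this argument to a finite normal cover that is branched over every point of $\Sigma$. Such a cover exists because $\Gamma$ is residually finite. Up to the normalization of area, its saddle connections have the same lengths.
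\end{proof}

For $t\in\cG_\theta$ we use two standard facts about the metric of $M_{t,\theta}$.
\begin{enumerate}
\item[(G1)] The balls of radius $9\eta$ around the points of $\Sigma$ are pairwise disjoint Euclidean cones.
\item[(G2)] An isometric immersion into $M_0$ of a rectangle of diameter at most $20\eta$ is injective.
\end{enumerate}
Indeed, a failure of (G1) gives a short essential path with endpoints in $\Sigma$, which tightens to a chain of saddle connections. A failure of (G2) gives a short closed geodesic, and the boundary of its cylinder contains a saddle connection that is no longer than it.

\subsection{Twisted sections}
Let $\rho:\Gamma\to\mathrm{U}(N)$ be a homomorphism.

\begin{definition}[Section]
A {\it section} is a map $f:\Mt\to\C^N$ with $f(\gamma x)=\rho(\gamma)f(x)$ for all $\gamma\in\Gamma$. It is {\it Lipschitz} if it is locally Lipschitz and $\|f\|_{\Lip}=\|f\|_\infty+\|\nabla f\|_\infty$ is finite. We also put $[f]=\|f\|_\infty+\|\nabla f\|_1$, so that $[f]\le\|f\|_{\Lip}$.
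\end{definition}

Pointwise norms and inner products of sections descend to $M_0$, and all integrals are taken there. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of the space $L^2$ of square integrable sections. The space $H^1$ consists of the $u\in L^2$ whose weak gradient is square integrable. The constant sections are the $\rho$-invariant vectors, and $\Pi$ is the orthogonal projection onto them. For each $\theta$, the maps $u\mapsto u\circ\varphi_s$ form a strongly continuous unitary group on $L^2$.

\begin{lemma}\label{lem:H1}
Let $u\in H^1$. Then $\langle Xu,Yu\rangle$ is real. Moreover, $u$ lies in the domain of the generator of the flow, and the generator maps $u$ to $Yu$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth with compact support in $M_0$. Then the second assertion is clear, and $\langle Xu,Yu\rangle=-\langle YXu,u\rangle=-\langle XYu,u\rangle=\langle Yu,Xu\rangle$.

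Since the generator is closed, it suffices to show that such sections are dense in $H^1$. Composing with the nearest point projection onto a large ball centered at $0\in\C^N$ shows that bounded sections are dense. There are logarithmic cutoffs $0\le\chi_n\le1$ vanishing near $\Sigma$ with $\chi_n\to1$ pointwise and $\|\nabla\chi_n\|\to0$. For bounded $u\in H^1$ we get $\chi_nu\to u$ in $H^1$. It remains to mollify.
\end{proof}

From now on $Y$ also denotes the generator. Fix a finite generating set $S$ of $\Gamma$. Let $\kappa(\rho)\in(0,2]$ be the minimum of $\max_{\gamma\in S}|\rho(\gamma)v-v|$ over the unit vectors $v$ orthogonal to the invariant vectors. If $\rho$ is trivial, put $\kappa(\rho)=1$. We also fix a triangulation of $M$ by saddle connections.

\begin{lemma}\label{lem:poincare}
For $u\in H^1$ we have $\|u-\Pi u\|\le C\kappa(\rho)^{-1}\|\nabla u\|$.
\end{lemma}

\begin{proof}
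Let $v_\Delta$ be the mean of $u$ on a lifted triangle $\Delta$. Apply the Poincar\'e inequality coordinatewise, on one triangle and on the union of two adjacent triangles $\Delta,\Delta'$. This gives
\[
\|u-v_\Delta\|_{L^2(\Delta)}+|v_\Delta-v_{\Delta'}|\le C\|\nabla u\|.
\]
Fix $\Delta_0$ and put $v=v_{\Delta_0}$. Chains of adjacent triangles of bounded length join $\Delta_0$ to a lift of every triangle, and to $\gamma\Delta_0$ for every $\gamma\in S$. Since $v_{\gamma\Delta_0}=\rho(\gamma)v$, the vector $v$ is within $C\kappa(\rho)^{-1}\|\nabla u\|$ of an invariant vector $v'$. It follows that $\|u-v'\|\le C\kappa(\rho)^{-1}\|\nabla u\|$.
\end{proof}

\section{An energy estimate at all scales}\label{sec:harm}

The Dirichlet energy of $u\in H^1$ on the surface $M_{t,\theta}$ is
\[
E_{t,\theta}(u)=e^{2t}\|Y_\theta u\|^2+e^{-2t}\|X_\theta u\|^2 .
\]
Lemma~\ref{lem:poincare} gives no uniform control of $\|u-\Pi u\|$ by this energy. We show that, for almost every $\theta$, the pairing of $u$ with a fixed section is nevertheless controlled uniformly in $t$.

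\begin{proposition}\label{prop:P}
There is a measurable function $P_\rho:[0,2\pi)\to[1,\infty]$ with
\begin{equation}\label{eq:weak}
|\{\theta\,:\,P_\rho(\theta)>a\}|\le \frac{CN}{\kappa(\rho)^{2}\,a}\qquad(a>0)
\end{equation}
such that the following holds whenever $P_\rho(\theta)<\infty$. For all $t\ge0$, all $u\in H^1$, and all Lipschitz sections $f$ with $\Pi f=0$,
\[
|\langle u,f\rangle|^2\le P_\rho(\theta)\,[f]^2\,E_{t,\theta}(u).
\]
\end{proposition}

We first treat a single section.

\begin{lemma}\label{lem:harm}
Let $g\in L^2$ satisfy $|\langle u,g\rangle|\le b\|\nabla u\|$ for all $u\in H^1$. Then there is a nonnegative harmonic function $h_g$ on the unit disk with $h_g(0)\le b^2$ and
\[
|\langle u,g\rangle|^2\le h_g(e^{2i\theta}\tanh t)\,E_{t,\theta}(u)\qquad\text{for all }u,\ t,\ \theta .
\]
\end{lemma}

\begin{proof}
Put $D=\partial_1+i\partial_2$ and $\overline D=\partial_1-i\partial_2$. Lemma~\ref{lem:H1} gives $\|Du\|=\|\overline Du\|=\|\nabla u\|$. Hence there is a contraction $U$ of $L^2$ with $UDu=\overline Du$ for $u\in H^1$; we let it vanish on the orthogonal complement of $DH^1$.

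Set $\zeta=e^{2i\theta}\tanh t$. From $Y+iX=e^{-i\theta}D$ and $Y-iX=e^{i\theta}\overline D$ we get
\[
e^tY+ie^{-t}X=e^{-i\theta}\cosh t\,(D+\zeta\overline D).
\]
Using Lemma~\ref{lem:H1} again, we obtain
\begin{equation}\label{eq:energy}
E_{t,\theta}(u)=\|e^tYu+ie^{-t}Xu\|^2=\frac{\|(1+\zeta U)Du\|^2}{1-|\zeta|^2}.
\end{equation}

By the Riesz representation theorem there is $q\in L^2$ with $\|q\|\le b$ and $\langle u,g\rangle=\langle Du,q\rangle$ for all $u\in H^1$. Let $q_\zeta=(1+\overline\zeta U^*)^{-1}q$. Then $\langle u,g\rangle=\langle(1+\zeta U)Du,q_\zeta\rangle$, so \eqref{eq:energy} yields
\[
|\langle u,g\rangle|^2\le(1-|\zeta|^2)\|q_\zeta\|^2E_{t,\theta}(u).
\]
Define $h_g(\zeta)=\operatorname{Re}\langle(1-\overline\zeta U^*)q_\zeta,q\rangle$. This is the real part of an antiholomorphic function, and $h_g(0)=\|q\|^2$. Substituting $q=(1+\overline\zeta U^*)q_\zeta$ gives
\[
h_g(\zeta)=\|q_\zeta\|^2-|\zeta|^2\|U^*q_\zeta\|^2\ge(1-|\zeta|^2)\|q_\zeta\|^2 .\qedhere
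\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
Subdivide each triangle of the triangulation into $4^n$ congruent triangles. For $n\geq0$, let $Q_n$ replace a section by its mean on each lifted triangle of this subdivision, and put $Q_{-1}=\Pi$. These are increasing orthogonal projections. The Poincar\'e inequality on convex sets gives
\begin{equation}\label{eq:Qn}
\|u-Q_nu\|_p\le C2^{-n}\|\nabla u\|_p\qquad(n\ge0,\ p\in\{1,2\}).
\end{equation}
Its proof by integration along segments applies to vector-valued maps, so $C$ does not depend on $N$.

The range $W_n$ of $Q_n-Q_{n-1}$ has dimension at most $CN4^n$. By \eqref{eq:Qn} and Lemma~\ref{lem:poincare}, each unit vector $g\in W_n$ satisfies
\[
|\langle u,g\rangle|\le\|u-Q_{n-1}u\|\le C\kappa(\rho)^{-1}2^{-n}\|\nabla u\| .
\]
Let $h_n$ be the sum of the functions $h_g$ over an orthonormal basis of $W_n$. Then $h_n(0)\le CN\kappa(\rho)^{-2}$. By Harnack's theorem, $h=\sum_{n\ge0}2^{-n/2}h_n$ is a nonnegative harmonic function, and $h(0)\le CN\kappa(\rho)^{-2}$.

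Write $f=\sum_{n\ge0}f_n$ with $f_n\in W_n$. By \eqref{eq:Qn} with $p=1$,
\[
\|f_n\|^2\le\|f_n\|_\infty\|f_n\|_1\le C2^{-n}[f]^2 .
\]
With $\zeta=e^{2i\theta}\tanh t$, Lemma~\ref{lem:harm} and the Cauchy--Schwarz inequality give
\[
|\langle u,f\rangle|\le\sum_{n\ge0}\|f_n\|\,\big(h_n(\zeta)E_{t,\theta}(u)\big)^{1/2}\le C_1[f]\,\big(h(\zeta)E_{t,\theta}(u)\big)^{1/2},
\]
where $C_1$ depends only on $(M,\Sigma)$. Put $P_\rho(\theta)=\max\{1,C_1^2\sup_{r<1}h(re^{2i\theta})\}$. The radial maximal function of a nonnegative harmonic function $h$ exceeds $a$ on a set of measure $O(h(0)/a)$, by the Herglotz representation and the Hardy--Littlewood inequality (see \cite[Chapters 7 and 11]{R}). This proves \eqref{eq:weak}.
\end{proof}

\section{Decay of twisted ergodic averages}\label{sec:decay}

\subsection{The main result}
The theorem gives two bounds. The first has the better exponent. The second depends on $\rho$ only through $P_\rho$, which will allow us to sum over representations.

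\begin{theorem}\label{thm:main}
For each $\theta\in\Theta$ there is $T_0(\theta)$ with the following property. Let $\rho:\Gamma\to\mathrm{U}(N)$ be any homomorphism, let $T\ge T_0(\theta)$, and let $f$ be a Lipschitz section with
\[
\Pi f=0,\qquad[f]\le1,\qquad\|\nabla f\|_\infty\le T^{1/20}.
\]
Then every $x\in\Mt$ whose orbit is defined on $[0,T]$ satisfies
\[
\Big|\frac1T\int_0^Tf(\varphi_s^\theta x)\,ds\Big|\le P_\rho(\theta)^{1/2}\min\Big\{\frac{C_\rho}{(\log T)^{1/2}},\frac{C}{(\log T)^{1/4}}\Big\}.
\]
\end{theorem}

\begin{corollary}
For every $(M,\Sigma)$, every $\rho$, and almost every $\theta$, the bound \eqref{eq:intro} holds for all Lipschitz sections $f$ and all $T\ge2$. The supremum is over the points whose orbit is defined on $[0,T]$.
\end{corollary}

\begin{proof}
By \eqref{eq:weak}, $P_\rho$ is finite almost everywhere. Apply the theorem to $(f-\Pi f)/(2\|f\|_{\Lip})$. The range $2\le T<T_0(\theta)$ is absorbed in the constant.
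\end{proof}

The proof of the theorem needs three lemmas. Fix $\theta\in\Theta$. We may assume that $P=P_\rho(\theta)$ is finite.

\subsection{Filling in the cones}
For $t\in\cG_\theta$, let $\Omega_t$ be the set of points of $M_{t,\theta}$ at distance at least $2\eta$ from $\Sigma$.

\begin{lemma}\label{lem:fill}
Let $t\in\cG_\theta$, let $\psi\in L^2$ be locally Lipschitz on a neighborhood of $\Omega_t$, and put
\[
\mathcal E=\int_{\Omega_t}\big(e^{2t}|Y\psi|^2+e^{-2t}|X\psi|^2\big).
\]
Then there is $u\in H^1$ that agrees with $\psi$ on $\Omega_t$ and satisfies
\[
E_{t,\theta}(u)\le C_\rho\,\mathcal E\qquad\text{and}\qquad E_{t,\theta}(u)\le C\big(\mathcal E+\|\psi\|\,\mathcal E^{1/2}\big).
\]
\end{lemma}

\begin{proof}
By (G1) we may treat each point of $\Sigma$ separately. Let $a$ be its cone angle, and use polar coordinates $(r,\omega)$ of $M_{t,\theta}$, lifted to $\Mt$. Sections satisfy $\psi(r,\omega+a)=H\psi(r,\omega)$, where $H$ is the image under $\rho$ of a loop around the point. Neither $a$ nor the eigenvalues of $H$ depend on $t$ or $\theta$.

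Consider the functions $\omega\mapsto a^{-1/2}e^{i\nu\omega}v$, where $v$ runs through an orthonormal eigenbasis of $H$ and $\nu$ through the reals with $Hv=e^{i\nu a}v$. They form an orthonormal basis $(e_j)$ for the sections over a circle. Let $\nu_j$ be their frequencies, and write $\psi=\sum_j\psi_j(r)e_j(\omega)$ for $2\eta\le r\le4\eta$. With norms taken in $L^2[2\eta,4\eta]$,
\begin{equation}\label{eq:annulus}
\sum_j\big(\|\psi_j'\|^2+\nu_j^2\|\psi_j\|^2\big)\le C\mathcal E,\qquad\sum_j\|\psi_j\|^2\le C\|\psi\|^2 .
\end{equation}

For $0<r<2\eta$ define
\[
u(r,\omega)=\sum_j\psi_j(2\eta)\,(r/2\eta)^{|\nu_j|}e_j(\omega).
\]
This section is square integrable, has the same trace as $\psi$ on $r=2\eta$, and has energy $\sum_j|\nu_j||\psi_j(2\eta)|^2$. We have $|\psi_j(2\eta)|^2\le C(\|\psi_j\|^2+\|\psi_j\|\|\psi_j'\|)$. Hence, by \eqref{eq:annulus}, this energy is at most
\[
C\mathcal E+C\sum_j|\nu_j|\|\psi_j\|^2 .
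\]
The last sum is at most $C_\rho\mathcal E$, because the nonzero $|\nu_j|$ are bounded away from $0$. It is also at most $C\|\psi\|\mathcal E^{1/2}$, by the Cauchy--Schwarz inequality. Since the traces agree, the glued section lies in $H^1$.
\end{proof}

\subsection{A differential inequality for the spectral measure}
Let $f$ be a Lipschitz section with $\Pi f=0$ and $[f]\le1$, and put $L=\|\nabla f\|_\infty$. Let $\mu$ be its spectral measure, so that $\langle f\circ\varphi_s,f\rangle=\int e^{is\xi}\,d\mu(\xi)$. Writing $R=\eta e^t$, we define
\[
\beta(t)=\int\frac{d\mu(\xi)}{1+R^2\xi^2},\qquad\delta(t)=\int\frac{R^2\xi^2}{(1+R^2\xi^2)^2}\,d\mu(\xi).
\]
Then $0\le\delta\le\beta\le1$ and $\beta'=-2\delta$.

Fix a smooth even function $k\ge0$ with integral $1$ and support in $(-1,1)$. Consider the smoothed ergodic average
\[
\psi_t=\int k(s)\,f\circ\varphi_{Rs}\,ds .
\]
It lies in the domain of the generator, and $RY\psi_t=-\int k'(s)\,f\circ\varphi_{Rs}\,ds$. The same formula gives its pointwise derivative along orbits. The function $\widehat k(y)=\int k(s)e^{isy}ds$ is an even Schwartz function with $\widehat k(0)=1$. Therefore
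\[
\Big|\widehat k(y)-\frac1{1+y^2}\Big|+y^2\widehat k(y)^2\le\frac{Cy^2}{(1+y^2)^2},\qquad\widehat k(y)^2\le\frac{C}{1+y^2}.
\]
The spectral theorem now gives
\begin{equation}\label{eq:spectral}
|\langle\psi_t,f\rangle-\beta(t)|\le C\delta(t),\qquad\|RY\psi_t\|^2\le C\delta(t),\qquad\|\psi_t\|^2\le C\beta(t).
\end{equation}

\begin{lemma}\label{lem:ode}
There are constants $K_1=C_\rho P\ge1$ and $K_2=CP^2\ge1$ such that
\[
\beta(t)^{j+1}\le K_j\big(\delta(t)+e^{-2t}L^2\big)\qquad(t\in\cG_\theta,\ j\in\{1,2\}).
\]
\end{lemma}

\begin{proof}
We drop $t$ from the notation and put $\delta_1=\delta+e^{-2t}L^2$. An orbit segment of duration $R$ has length $\eta$ in $M_{t,\theta}$. So the segments that define $\psi$ near $\Omega_t$ stay away from $\Sigma$. Hence $\psi$ is locally Lipschitz there, with $|X\psi|\le L$. By \eqref{eq:spectral}, Lemma~\ref{lem:fill} applies with $\mathcal E\le C\delta_1$. It yields $u\in H^1$ whose energy $E=E_{t,\theta}(u)$ satisfies
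\begin{equation}\label{eq:E}
E\le C_\rho\delta_1,\qquad E\le C\big(\delta_1+\sqrt{\beta\delta_1}\big).
\end{equation}

Let $w=u-\psi$. By Lemma~\ref{lem:H1}, $w$ lies in the domain of the generator, and
\[
\|RYw\|\le C(\sqrt E+\sqrt\delta).
\]
The section $w$ vanishes on $\Omega_t$. By (G1), an orbit that starts outside $\Omega_t$ is, after time $5R$, at distance between $3\eta$ and $7\eta$ from the same point of $\Sigma$. Thus $w$ and $w\circ\varphi_{5R}$ are orthogonal, and
\[
\sqrt2\,\|w\|=\|w\circ\varphi_{5R}-w\|\le5\|RYw\| .
\]
As $\|f\|\le1$, we get $|\langle w,f\rangle|\le C(\sqrt E+\sqrt\delta)$. Proposition~\ref{prop:P} gives $|\langle u,f\rangle|\le\sqrt{PE}$. Together with \eqref{eq:spectral}, this shows that
\[
\beta\le C\delta+|\langle u,f\rangle|+|\langle w,f\rangle|\le C\sqrt P\,(\sqrt E+\sqrt\delta),
\]
so $\beta^2\le CP(E+\delta)$.

The first bound in \eqref{eq:E} gives the case $j=1$. The second shows that $\beta^2\le CP\delta_1$ or $\beta^4\le CP^2\beta\delta_1$. Since $\beta\le1\le P$, each of these implies the case $j=2$.
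\end{proof}

\subsection{From mean square bounds to uniform bounds}

\begin{lemma}\label{lem:sup}
Let $t\in\cG_\theta$, and let $y\in\Mt$ be a point whose orbit is defined on $[-2R,2R]$. Then
\[
|\psi_t(y)|\le C\big(\beta(t)^{1/2}+e^{-t}L\big).
\]
\end{lemma}

\begin{proof}
In $M_{t,\theta}$ this orbit segment has length $4\eta$. It can be pushed sideways by $\eta$, on at least one side, without meeting $\Sigma$. Otherwise the first points of $\Sigma$ met on the two sides would be joined by a saddle connection of length at most $6\eta$.

We obtain a rectangle in $M_0$, which is embedded by (G2). Lift it, and use coordinates $(p,q)\in[-2\eta,2\eta]\times[0,\eta]$ in which $y=(0,0)$, $\partial_p=e^tY$, and $\partial_q=\pm e^{-t}X$. For $|p|\le\eta$ we have $\psi_t(p,q)=\int k(s)f(p+\eta s,q)\,ds$. Hence $|\psi_t(0,q)-\psi_t(y)|\le e^{-t}L$. The one-dimensional Sobolev inequality gives
\[
|\psi_t(0,q)|^2\le C\int_{-\eta}^{\eta}\big(|\psi_t(p,q)|^2+|\partial_p\psi_t(p,q)|^2\big)\,dp .
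\]
Averaging over $q$, we find $|\psi_t(y)|^2\le C(\|\psi_t\|^2+\|RY\psi_t\|^2+e^{-2t}L^2)$. Now use \eqref{eq:spectral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=\frac1{10}\log T$, so that $L\le e^{\tau/2}$. Choose $T_0(\theta)$ so large that $\tau\ge2$ and that the estimate of Lemma~\ref{lem:thick} holds from $\tau$ onward. We claim that
\begin{equation}\label{eq:beta}
\beta(3\tau)^j\le CK_j/\tau\qquad(j\in\{1,2\}).
\end{equation}
If $\beta(3\tau)^{j+1}\le2K_je^{-\tau}$, this follows from $K_j\ge1$. Otherwise, since $\beta$ is nonincreasing, Lemma~\ref{lem:ode} gives $\beta(t)^{j+1}\le2K_j\delta(t)$ for $t\in\cG_\theta\cap[\tau,3\tau]$. At these times
\[
(\beta^{-j})'=2j\,\delta\,\beta^{-j-1}\ge1/K_j .\]
The function $\beta^{-j}$ is nondecreasing, and these times have measure at least $\tau$. So $\beta(3\tau)^{-j}\ge\tau/K_j$, which proves the claim.

Now choose $t\in\cG_\theta\cap[3\tau,9\tau]$. Then $R=\eta e^t\le T^{9/10}\le T/6$. We have
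\[
\int_{2R}^{T-2R}\psi_t(\varphi_sx)\,ds=\int_0^Tm(s)f(\varphi_sx)\,ds
\]
for a function $0\le m\le1$ that equals $1$ on $[3R,T-3R]$. Lemma~\ref{lem:sup} therefore yields
\[
\Big|\frac1T\int_0^Tf(\varphi_sx)\,ds\Big|\le C\big(\beta(t)^{1/2}+e^{-t}L\big)+\frac{6R}T\le C\big(\beta(3\tau)^{1/2}+T^{-1/10}\big).
\]
The two cases of \eqref{eq:beta} give the two asserted bounds.
\end{proof}

\section{Lie groups, rotations, and Sturmian words}\label{sec:appl}

\subsection{Extensions by semisimple groups}
Let $G$ be a compact connected semisimple Lie group of dimension $n$, with a bi-invariant metric and its nonnegative Laplacian $\Delta_G$. Given $\rho:\Gamma\to G$, let $M_\rho$ be the quotient of $\Mt\times G$ by the action $\gamma(x,g)=(\gamma x,\rho(\gamma)g)$. It carries the flows $\Phi^\theta_s(x,g)=(\varphi_s^\theta x,g)$ and the probability measure given by area times Haar measure.

We call a function $F$ on $M_\rho$ {\it regular} if $F=(1+\Delta_G)^{-2n}F^\sharp$ for a bounded Lipschitz function $F^\sharp$, and we put $\|F\|_*=\|F^\sharp\|_{\Lip}$. In particular, a smooth function is regular if its derivatives up to order $4n+1$ are bounded.

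\begin{theorem}\label{thm:lie}
Assume that $\rho(\Gamma)$ is dense in $G$. For almost every $\theta$ there is $C(\rho,\theta)$ such that
\[
\Big|\frac1T\int_0^TF(\Phi^\theta_sz)\,ds-\int_{M_\rho}F\Big|\le\frac{C(\rho,\theta)\|F\|_*}{(\log T)^{1/4}}
\]
for all regular $F$, all $T\ge2$, and all $z$ whose orbit is defined on $[0,T]$. For bounded Lipschitz $F$, the left side is at most $C(\rho,\theta)\|F\|_{\Lip}(\log T)^{-1/(16n+4)}$.
\end{theorem}

\begin{proof}
Let $\pi$ run through the irreducible unitary representations of $G$, with dimensions $d_\pi$ and Laplace eigenvalues $c_\pi$. By Weyl's law,
\begin{equation}\label{eq:weyl}
\sum_\pi d_\pi^2(1+c_\pi)^{-n}<\infty .
\end{equation}
We use a result of Varj\'u~\cite[Theorem 6]{Va} (see also \cite{D}). If a finite set generates a dense subgroup of $G$, then there are $c,A>0$ such that, for every nontrivial $\pi$, each unit vector is moved by at least $c(\log(2+c_\pi))^{-A}$ by some element of the set. In particular, $\kappa(\pi\circ\rho)^{-2}\le C_\rho(1+c_\pi)$. By \eqref{eq:weak}, \eqref{eq:weyl}, and the Borel--Cantelli lemma, almost every $\theta\in\Theta$ satisfies
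\begin{equation}\label{eq:BC}
P_{\pi\circ\rho}(\theta)\le C(\rho,\theta)(1+c_\pi)^{n+1}\qquad\text{for all }\pi .
\end{equation}

We may assume that $\int F=0$ and $T\ge T_0(\theta)$. Put $F_\pi(x)=\int_GF(x,g)\pi(g)\,dg$. The columns of $F_\pi$ are sections for $\pi\circ\rho$, with Lipschitz norm at most $C(1+c_\pi)^{-2n}\|F\|_*$. They are annihilated by $\Pi$: for nontrivial $\pi$ because $\rho(\Gamma)$ is dense, and for trivial $\pi$ because $\int F=0$. The series
\[
F(x,g)=\sum_\pi d_\pi\operatorname{tr}\big(F_\pi(x)\pi(g)^*\big)
\]
converges uniformly. Apply the second bound of Theorem~\ref{thm:main} to each column. By \eqref{eq:BC}, the ergodic average of $F$ has modulus at most
\[
\frac{C(\rho,\theta)\|F\|_*}{(\log T)^{1/4}}\sum_\pi d_\pi^2(1+c_\pi)^{(n+1)/2-2n},
\]
and this sum is finite by \eqref{eq:weyl}.

If $F$ is only Lipschitz, convolve it on the right with a smooth bump function supported in the $\varepsilon$-ball of $G$. The result $F_\varepsilon$ satisfies $\|F-F_\varepsilon\|_\infty\le\varepsilon\|F\|_{\Lip}$ and $\|F_\varepsilon\|_*\le C_G\,\varepsilon^{-4n}\|F\|_{\Lip}$. Take $\varepsilon$ of order $(\log T)^{-1/(16n+4)}$.
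\end{proof}

\subsection{Products along rotations and Sturmian words}
For irrational $\alpha\in(0,1)$, the factors of a {\it Sturmian word of slope $\alpha$} are the finite codings of orbits of $x\mapsto x+\alpha$ on $\R/\Z$, with the letter $a$ on $[0,1-\alpha)$ and the letter $b$ on $[1-\alpha,1)$. Given group elements $A,B$ and a word $w$, let $w_j(A,B)$ be the product obtained from the first $j$ letters of $w$ by substituting $A$ for $a$ and $B$ for $b$.

\begin{theorem}\label{thm:rot}\mbox{}
\begin{enumerate}
\item Let $\sigma:\R/\Z\to\mathrm{U}(N)$ be a right-continuous step function whose values have no common nonzero fixed vector. For almost every $\alpha$,
\[
\sup_x\Big\|\frac1\ell\sum_{j=0}^{\ell-1}\sigma(x+\alpha)\sigma(x+2\alpha)\cdots\sigma(x+j\alpha)\Big\|=O\big((\log\ell)^{-1/2}\big).
\]
\item Let $A,B\in\mathrm{U}(N)$ have no common nonzero fixed vector. For almost every $\alpha$, uniformly over the factors $w$ of length $\ell$ of a Sturmian word of slope $\alpha$,
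\[
\Big\|\frac1\ell\sum_{j=0}^{\ell-1}w_j(A,B)\Big\|=O\big((\log\ell)^{-1/2}\big).
\]
\item Let $A,B$ generate a dense subgroup of a compact connected semisimple Lie group $G$. For almost every $\alpha$ and every $F\in C^\infty(G)$, uniformly over the same factors,
\[
\frac1\ell\sum_{j=0}^{\ell-1}F(w_j(A,B))=\int_GF+O\big((\log\ell)^{-1/4}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=\R^2/\Z^2$, let $\theta$ be the direction of $(\alpha,1)$, and let $T=\ell\sqrt{1+\alpha^2}$. In time $T$ the orbit of $(x,0)$ makes $\ell$ passages from the circle $\{y=0\}$ to itself, which we number from $0$. By right-continuity we may move $x$ slightly, without changing the products, so that this orbit segment avoids any given finite set. Fix a unit vector $v$ and a smooth function $\omega$ with integral $1$ and support in $(0,1)$.

(1) Let $\Sigma$ consist of the origin and the points $(x',0)$ for which $\sigma$ is discontinuous at $x'$. Assign $\sigma(x')$ to an upward crossing of the circle at $(x',0)$, and its inverse to a downward crossing. Multiplying from left to right along a loop defines a representation $\rho$ without nonzero invariant vectors.

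Let $f$ be the section that equals $\omega(y)v$ on the base lift of the cylinder $\{0<y<1\}$. Its integral over the $j$-th passage is
\[
\sqrt{1+\alpha^2}\;\sigma(x+\alpha)\cdots\sigma(x+j\alpha)v .
\]
The assertion follows from Theorem~\ref{thm:main}.

(2) Let $\Sigma=\{0\}$. Assign $A$ to an upward crossing of the horizontal side of the unit square, and $BA^{-1}$ to a rightward crossing of the vertical side. A passage starting at $(x,0)$ then contributes $A$ if $0<x<1-\alpha$, and $B$ if $1-\alpha<x<1$.

Put $\varepsilon=\ell^{-1/20}$ and $\chi(x)=\min\{1,x/\varepsilon,(1-x)/\varepsilon\}$. On the base lift of the parallelogram $\{(x+\alpha y,y):0<x,y<1\}$ define
\[
f(x+\alpha y,y)=\chi(x)\omega(y)v .
\]
This vanishes on the boundary of the parallelogram, so it extends to a Lipschitz section. We have $[f]\le C$ and $\|\nabla f\|_\infty\le CT^{1/20}$. Its integral over the $j$-th passage is
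\[
\sqrt{1+\alpha^2}\;\chi(\{x+j\alpha\})\,w_j(A,B)v .
\]
For almost every $\alpha$, the discrepancy of $(j\alpha)_{j<\ell}$ is $O(\ell^{-1/2})$ (see \cite[Chapter 2]{KN}). Hence $\chi(\{x+j\alpha\})=1$ for all but $O(\varepsilon\ell)$ indices $j<\ell$, uniformly in $x$. Apply Theorem~\ref{thm:main} to $f/C$.

(3) Repeat the proof of (2) for the pairs $\pi(A),\pi(B)$, using the second bound of Theorem~\ref{thm:main} and \eqref{eq:BC}. For almost every $\alpha$ this gives
\[
\Big\|\frac1\ell\sum_{j=0}^{\ell-1}\pi(w_j(A,B))\Big\|=O\big((1+c_\pi)^{(n+1)/2}(\log\ell)^{-1/4}\big),
\]
uniformly over the nontrivial irreducible $\pi$. Now sum the Fourier series of $F$ as in the proof of Theorem~\ref{thm:lie}.
\end{proof}

\begin{remark}
The exceptional set of slopes must be allowed to depend on the pair. Given an irrational $\alpha$, take $N=1$, $A=e^{i\alpha}$, and $B=e^{i(\alpha-1)}$. The number of letters $b$ in a factor of length $j$ and slope $\alpha$ differs from $j\alpha$ by less than $1$. So every $w_j(A,B)$ has real part greater than $\cos1$.
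\end{remark}

\section{Perspectives}\label{sec:persp}

When $\rho$ has finite image, the polynomial bound of \cite{AF} is stronger than \eqref{eq:intro}. In our argument, a polynomial bound would follow if $\beta^2$ could be replaced by $\beta$ in Lemma~\ref{lem:ode} on a set of times of positive lower density. We have not been able to prove this for an arbitrary representation. The gap between the exponents $1/2$ and $1/4$ has a different source. It comes from Lemma~\ref{lem:fill}, when the holonomy around a point of $\Sigma$ has an eigenvalue that is close to $1$ but different from $1$.

\begin{questions}\mbox{}
\begin{enumerate}
\item Can $(\log T)^{-1/2}$ in \eqref{eq:intro} be replaced by $T^{-c}$, with $c=c(M,\Sigma,\rho)>0$, for every surface and every representation?
\item Does the first bound of Theorem~\ref{thm:lie} hold with exponent $1/2$?
\item For fixed $M$ and $\rho$, does the set of directions in which \eqref{eq:intro} fails have Hausdorff dimension less than $1$?
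\end{enumerate}
\end{questions}

\end{document}
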